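\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\r{{\mathbb R}}
\def\s{{\mathbb S}}
\def\C{{\mathbb C}}
\def\cp{{\mathbb C}P}
\def\n{\mathbf n}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{section}

\begin{document}

\title[Compact biharmonic hypersurfaces of $\cp^n$]{Compact biharmonic real hypersurfaces of $\cp^n$ have constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact biharmonic real hypersurface of the complex projective space has constant mean curvature, in all dimensions and with no assumption on its principal curvatures or its structure vector field. This establishes, for compact hypersurfaces, the analogue in $\cp^n$ of the Balmu\c s--Montaldo--Oniciuc conjecture. The main step is to show that the mean curvature of a compact analytic biconservative hypersurface is constant along the structure vector field. We also prove that biharmonic Hopf hypersurfaces, compact or not, have constant mean curvature, and we find the sharp upper bound for the mean curvature in the compact case.
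\end{abstract}

\subjclass[2020]{58E20, 53C42, 53C40}
\keywords{Biharmonic submanifolds, biconservative hypersurfaces, complex projective space}

\maketitle

\section{Introduction}

A map $\varphi$ between Riemannian manifolds is called {\it biharmonic} if it is stationary for the {\it bienergy}
$$
E_2(\varphi)=\frac12\int|\tau(\varphi)|^2\,v_g,
$$
the squared $L^2$-norm of the tension field up to a factor. By a formula of Jiang \cite{J}, this amounts to the vanishing of the {\it bitension field}
$$
\tau_2(\varphi)=-\Delta^\varphi\tau(\varphi)-\trace R(d\varphi,\tau(\varphi))d\varphi .
$$
A submanifold whose inclusion is biharmonic but not minimal is {\it proper-biharmonic}. One for which the tangential part of $\tau_2$ vanishes is {\it biconservative} (see \cite{CMOP}).

The central question about biharmonic hypersurfaces is whether their mean curvature must be constant. In Euclidean spaces this is the hypersurface case of Chen's conjecture \cite{C}, and in spheres it was conjectured by Balmu\c s, Montaldo and Oniciuc \cite{BMO}. After work in low dimensions (see \cite{FHZ}), Fu, Hong and Yang \cite{FHY} have answered it in all real space forms of non-positive curvature, the Euclidean case being due to Abraham (see the account in \cite{FHY}).

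Much less is known in $\cp^n$. Fetcu, Loubeau, Montaldo and Oniciuc \cite{FLMO} related the bitension field of a submanifold to that of its Hopf-tube and constructed examples of Clifford type. Their general results on hypersurfaces, like the characterization $|A|^2=2(n+1)$ of Ichiyama, Inoguchi and Urakawa \cite{IIU}, take constant mean curvature as a hypothesis. Sasahara \cite{S} treated Hopf hypersurfaces of $\cp^2$, hypersurfaces with two principal curvatures and ruled hypersurfaces (for the latter see also \cite{P}). As far as we know, the question has been answered only under special assumptions of this kind.

Here we answer it for all compact hypersurfaces (Theorem~\ref{thm:main}):

\smallskip
\noindent{\it Every compact biharmonic real hypersurface of $\cp^n$, $n\ge2$, has constant mean curvature.}
\smallskip

In a real space form the gradient lines of the mean curvature are geodesics of the hypersurface, and the problem reduces at once to ordinary differential equations. In $\cp^n$ the curvature term of the Codazzi equation can bend these lines, and the equations along them do not form a closed system. Most of our work goes into showing that, in the compact case, no bending occurs.

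The plan is the following. In Section~2 we study the tangential equation and find a vector field that preserves both the mean curvature and the length of its gradient. In Section~3 we use it to prove that, on a compact analytic biconservative hypersurface, the mean curvature is constant along the structure vector field (Theorem~\ref{thm:bicons}). In Section~4 we pass to the Hopf-tube and arrive at the ordinary differential system of \cite{FH,FHZ,FHY}, with a different constant. The continuation argument of \cite{FHY} needs a sign condition that is not available here, so we study the complex singularities of the system instead. Section~5 contains the main theorem and its consequences.

\section{The biharmonic equation of a real hypersurface}

Throughout, $\cp^n$ has holomorphic sectional curvature $4$, $n\ge2$, and $M$ is a connected immersed real hypersurface without boundary. Passing to a double cover, we assume that $M$ has a unit normal $N$. Let $A$ be the shape operator, $f=\trace A$, $\xi=-JN$ the structure vector field, $\eta=\langle\cdot,\xi\rangle$, and $\phi X$ the tangential part of $JX$. Then (see \cite{NR}) $\nabla_X\xi=\phi AX$ and
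\begin{equation}\label{eq:codazzi}
(\nabla_XA)Y-(\nabla_YA)X=\eta(X)\phi Y-\eta(Y)\phi X+2\langle X,\phi Y\rangle\xi .
\end{equation}
In particular $\di A=\grad f$. By \cite[Proposition~2.1]{FLMO}, $M$ is biharmonic if and only if
\begin{equation}\label{eq:bih}
\begin{cases}
\Delta f+(|A|^2-2(n+1))f=0\\
2A(\grad f)+f\grad f=0
\end{cases},
\end{equation}
where $\Delta=-\di\grad$. The second equation alone says that $M$ is biconservative. If $M$ is written locally as a graph, the first is a fourth order elliptic equation with analytic coefficients. Hence a biharmonic hypersurface is real analytic \cite{Mo}.

Let $M$ be biconservative and put $\lambda=-f/2$. We work on the set where $\grad\lambda\neq0$. There $e=\grad\lambda/|\grad\lambda|$ satisfies $Ae=\lambda e$. A prime denotes the derivative along $e$, so that $\lambda'=|\grad\lambda|>0$. We set
$$
w=\log\lambda',\qquad \kappa=\nabla_ee,\qquad B=\lambda I-A,\qquad SX=\nabla_Xe\quad(X\perp e),
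$$
$$
a=\eta(e),\qquad p=-\phi e,\qquad q=\xi-ae,\qquad W=B\xi=Bq .
$$
The operator $S$ is symmetric on $e^\perp$. The vectors $e,p,q$ are mutually orthogonal, and $|p|^2=|q|^2=1-a^2$. By the symmetry of the Hessian of $\lambda$, the field $\kappa$ is the gradient of $w$ on the level sets of $\lambda$.

\begin{lemma}\label{lem:basic}
For $X\perp e$ we have
\begin{equation}\label{eq:evol}
(\nabla_eB)X=\lambda'X-BSX-a\phi X-\langle q,X\rangle p-2\langle p,X\rangle\xi .
\end{equation}
Moreover,
\begin{equation}\label{eq:kappa}
B\kappa=3ap,\qquad a'=\langle\kappa,q\rangle .
\end{equation}
The field $W$ satisfies $W(\lambda)=W(w)=0$, and its divergence on each level set of $\lambda$ is $3a\lambda'$.
\end{lemma}

\begin{proof}
Differentiating $Be=0$ gives $(\nabla_XA)e=BSX$ and $(\nabla_eB)e=-B\kappa$. Equation \eqref{eq:evol} is then \eqref{eq:codazzi} for the pair $(e,X)$. Its $e$-component reads $-\langle B\kappa,X\rangle=-3a\langle p,X\rangle$. Also $a'=\langle\kappa,\xi\rangle+\langle e,\phi Ae\rangle=\langle\kappa,q\rangle$.

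Clearly $W\perp e$, and $W(w)=\langle B\kappa,q\rangle=3a\langle p,q\rangle=0$. Since $\trace\phi A=\trace \phi A^2=0$, we have $\di_MW=\xi(\lambda)-\xi(f)=3a\lambda'$. The divergence on a level set differs from this by $\langle W,\kappa\rangle=0$.
\end{proof}

\begin{lemma}\label{lem:zero}
Consider a point where $a=0$. Let $E=\ker B\cap e^\perp$ and let $\pr$ be the orthogonal projection onto $E$. Then
\begin{itemize}
\item[(a)] $\pr p$ and $\pr q$ are collinear and, for $X,Y\in E$,
$$\langle(\nabla_eB)X,Y\rangle=\lambda'\langle X,Y\rangle-3\langle p,X\rangle\langle q,Y\rangle;$$
\item[(b)] $\kappa\in E$ and $\lambda'|\kappa|^2=6\langle p,\kappa\rangle\langle q,\kappa\rangle$;
\item[(c)] $\langle[e,W],Y\rangle=\lambda'\langle q,Y\rangle$ for $Y\in E$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:evol} and the symmetry of $\nabla_eB$. For (b), differentiate $B\kappa=3ap$ along $e$, take the inner product with $\kappa$, and use (a) and $a'=\langle\kappa,q\rangle$. For (c), equation \eqref{eq:evol} gives
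\begin{align*}
\langle(\nabla_eB)q,Y\rangle&=\lambda'\langle q,Y\rangle-\langle p,Y\rangle,\\
\langle(\nabla_eB)Y,q\rangle&=\lambda'\langle q,Y\rangle-\langle SW,Y\rangle-2\langle p,Y\rangle .
\end{align*}
These are equal, so $\langle SW,Y\rangle=-\langle p,Y\rangle$. Finally,
$\langle[e,W],Y\rangle=\langle(\nabla_eB)q-SW,Y\rangle$.
\end{proof}

\section{Biconservative hypersurfaces with a compact level set}

This section is devoted to the following result, which does not use the first equation of \eqref{eq:bih}.

\begin{theorem}\label{thm:bicons}
Let $M$ be a real analytic biconservative hypersurface of $\cp^n$. Assume that some level set of $f$ has a compact connected component $\Sigma$ on which $\grad f\ne0$. Then $\xi(f)=0$ on $M$.
\end{theorem}

The flow of $\partial_t=e/\lambda'$ identifies a neighbourhood of $\Sigma$ with $I\times\Sigma$, where $I$ is an interval and $\lambda=t$. From now on $B$ is restricted to $e^\perp$. Put $\Sigma_t=\{t\}\times\Sigma$ and
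$$
Z=\{a=0,\ \kappa\ne0\}.
$$
By Lemma~\ref{lem:zero}\,(b) and \eqref{eq:kappa},
\begin{equation}\label{eq:simple}
\partial_ta\neq0\quad\text{on }Z .
\end{equation}

We shall prove that $w$ is constant on $\Sigma$. Suppose that it is not. Shrinking $I$, we may assume that $w$ is non-constant on every $\Sigma_t$. Let $w_0(t)$ be its maximum on $\Sigma_t$ and put $h=w-w_0(t)\le0$.

\begin{lemma}\label{lem:curve}
After passing to a subinterval of $I$, the function $w_0$ is analytic and there is an analytic curve $x(t)=(t,y(t))$ in the closure of $Z$ on which $h=0$. Along this curve the order of vanishing of $h$ and the dimension of $\ker B$ are constant.
\end{lemma}

\begin{proof}
Fix $t$. The analytic function $h|_{\Sigma_t}$ has finitely many critical values. So, for small $\delta>0$, the set $\Omega=\{-2\delta<h<-\delta\}\subset\Sigma_t$ is non-empty and $\kappa\ne0$ on it. The flow of $W$ preserves each component of $\Omega$, and hence the volume of that component. Therefore $\di W=3a\lambda'$ has integral zero on each component, and $\Omega$ meets $Z$. Letting $\delta\to0$, we see that $\overline Z\cap\{h=0\}$ meets every $\Sigma_t$.

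This set and the function $w_0$ are subanalytic. A relatively compact subanalytic set has a subanalytic section over its projection, and subanalytic functions of one variable are piecewise analytic (see \cite{DM}). This gives the curve. The two integers in the statement are finite and upper semicontinuous, so they are constant on a subinterval.
\end{proof}

Fix $x_0=x(t_0)=(t_0,y_0)$ and put $s=t-t_0$. Take analytic coordinates $y\in\r^{2n-2}=T_{x_0}\Sigma_{t_0}$ on $\Sigma$, centred at $y_0$ and orthonormal at $x_0$. We express $B,\kappa,p,q$ in an analytic orthonormal frame of $e^\perp$ that agrees with the coordinate frame at $x_0$. Let $u=\dot y(t_0)$.

At $x_0$ we have $a=0$ and $\kappa=0$. Let $E=\ker B(x_0)$. A limit of the vectors $\kappa/|\kappa|$ along $Z$ is a unit vector $Y\in E$ with $6\langle p,Y\rangle\langle q,Y\rangle=\lambda'$. By Lemma~\ref{lem:zero}\,(a) there is thus a unit vector $e_1\in E$ such that, at $x_0$,
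$$
\pr p=p_1e_1,\qquad \pr q=q_1e_1,\qquad \beta:=3p_1q_1/\lambda'>0 .
$$
We write $v_1=\langle v,e_1\rangle$ and $E'=E\cap e_1^\perp$. The linear part of $\pr B|_E$ at $x_0$ is $sG+C(y)$, where
$$
G=I-\beta\,e_1\otimes e_1,\qquad C(y)=-\pr(\nabla_yA)|_E .
$$
Since $\dim\ker B$ is constant along the curve, $C(u)=-G$.

Let $j\ge2$ be the order of $h$ at $x_0$. The derivatives of $h$ of order $j-1$ vanish along the curve, so the lowest term of $h$ is annihilated by $\partial_s+\partial_u$. It is therefore $P(y-su)$, where $P\le0$ is a non-zero homogeneous polynomial of degree $j$. The lowest term of $\kappa$ is
$$
K(s,y)=(\grad P)(y-su).
$$

\begin{lemma}\label{lem:initial}
The polynomial $K$ takes values in $E$, and $a$ has order $j$ at $x_0$. If $\alpha/(3p_1)$ is the lowest term of $a$, then
\begin{equation}\label{eq:model}
(sG+C(y))K=\alpha e_1,\qquad \partial_s\alpha=\beta K_1 .
\end{equation}
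The degree $\nu\ge1$ of $\alpha$ in $s$ satisfies $\beta=\nu/(\nu+1)$, so $G$ is positive definite. The degree of $K$ in $s$ is $\nu-1$, and its leading coefficient has the form $k(y)e_1$.
\end{lemma}

\begin{proof}
Project $B\kappa=3ap$ onto $E$. As $\pr B(x_0)=0$ and $p_1\neq0$, the order of $a$ is at least $j$. The terms of degree $j-1$ in $B\kappa=3ap$ then give $K\in E$. Let $\alpha/(3p_1)$ be the part of degree $j$ of $a$. Then \eqref{eq:model} follows from \eqref{eq:kappa}.

Write $K=\sum_{i\le d}K^{(i)}(y)s^i$ with $K^{(d)}\ne0$, and $\alpha=\sum\alpha^{(i)}(y)s^i$. By \eqref{eq:model}, $\alpha$ has degree at most $d+1$ in $s$, and
$$
GK^{(d)}=\alpha^{(d+1)}e_1,\qquad(d+1)\alpha^{(d+1)}=\beta K^{(d)}_1 .
$$
Hence $K^{(d)}=k\,e_1$ with $k\neq0$, and $\alpha^{(d+1)}=(1-\beta)k=\beta k/(d+1)$. This proves the lemma, with $\nu=d+1$.
\end{proof}

We extend all functions holomorphically to a complex neighbourhood of $x_0$. Where $\det B\neq0$, \eqref{eq:kappa} becomes
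\begin{equation}\label{eq:psi}
\kappa=3aB^{-1}p,\qquad\partial_ta=\psi a,\qquad\psi=3\langle B^{-1}p,q\rangle/\lambda' .
\end{equation}
Since $G$ is invertible, $B(t,y_0)^{-1}=s^{-1}G^{-1}\pr+O(1)$. Thus $\psi(\cdot,y_0)$ has residue $\beta/(1-\beta)=\nu$ at $t_0$. We now obtain a contradiction in each of two cases.

\subsection{The case $\nu=1$}

Choose $\delta>0$ so small that $\det B(t,y_0)\ne0$ for $0<|s|\le2\delta$, and put $a_0(y)=a(t_0+\delta,y)$. For complex $y$ near $y_0$, $B$ is invertible on the annulus $\delta\le|s|\le2\delta$. Integrating \eqref{eq:psi}, we get
$$
|a|+|\kappa|\le\text{const}\cdot|a_0(y)|
$$
on this annulus. By the maximum principle the same holds for $|s|\le2\delta$. In particular $a_0\not\equiv0$, and by Riemann's extension theorem $\tilde a=a/a_0$ and $\tilde\kappa=\kappa/a_0$ are holomorphic. They satisfy \eqref{eq:kappa}, and $\tilde a(t_0+\delta,y_0)=1$.

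The logarithmic derivative of $\tilde a(\cdot,y_0)$ is $\psi(\cdot,y_0)$, so $\tilde a(\cdot,y_0)$ has a simple zero at $t_0$. By \eqref{eq:kappa}, the vector $Y=\tilde\kappa(x_0)$ lies in $E$ and $\langle q,Y\rangle\neq0$. Since $\kappa(x_0)=0$, we have $a_0(y_0)=0$.

Regard $\theta=\langle\tilde\kappa,\cdot\rangle$ as a $1$-form on $\Sigma$ depending on $t$, so that $d_yw=a_0\theta$. Let $a_*$ be the lowest term of $a_0$ at $y_0$, a non-constant polynomial. For $t$ near $t_0$, the lowest term of the closed form $d_yw$ is $a_*\theta(t,y_0)$. Hence $da_*\wedge\theta(t,y_0)=0$, and the direction of $\theta(t,y_0)$ does not depend on $t$.

Now $W(w)=0$ gives $\theta(W)=0$. Therefore $\theta(x_0)$ annihilates $W(t,y_0)$ for all $t$ near $t_0$, and so it annihilates $[\partial_t,W]$ at $x_0$. On the other hand, $W(\lambda')=0$ gives $[\partial_t,W]=[e,W]/\lambda'$. By Lemma~\ref{lem:zero}\,(c),
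$$
\theta([\partial_t,W])=\langle q,Y\rangle\ne0\quad\text{at }x_0,
$$
a contradiction.

\subsection{The case $\nu\ge2$}

We shall use the sign of $P$ to solve \eqref{eq:model} explicitly, and then contradict \eqref{eq:simple}.

\smallskip
\noindent{\it Step 1: reduction to $E$.} Let $z\perp E$. Since $K\in E$, neither $P$ nor $K$ depends on the direction $z$. Differentiating \eqref{eq:model} gives $C(z)K=(\partial_z\alpha)e_1$ and $\partial_s\partial_z\alpha=0$. As $\nu-1\ge1$, the coefficient of $s^{\nu-1}$ shows that $C(z)e_1=0$. Then
$$
C(z)K=\langle C(z)K,e_1\rangle e_1=0 .
$$
We may therefore replace $u$ by $\pr u$. This does not change $K$, and the relation
\begin{equation}\label{eq:unit}
C(u)K=-GK
\end{equation}
remains true for all values of $K$. In Steps 2 and 3, all vectors belong to $E$.

\smallskip
\noindent{\it Step 2: the Codazzi equation.} Put $\omega(y,z)=\langle\phi y,z\rangle$. By \eqref{eq:codazzi},
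\begin{equation}\label{eq:defect}
\langle C(y)z-C(z)y,v\rangle=-q_1\{y_1\omega(z,v)-z_1\omega(y,v)-2v_1\omega(y,z)\}.
\end{equation}
Each $K^{(i)}$ is a gradient, so $k$ depends only on $y_1$. The coefficient of $s^{\nu-1}$ in \eqref{eq:model} gives
$$
\langle K^{(\nu-2)},z\rangle=-k\langle C(y)z,e_1\rangle,\qquad z\in E' .
$$
Differentiating in a direction $z'\in E'$, we find that $\langle C(z')z,e_1\rangle$ is symmetric in $z,z'$. By \eqref{eq:defect}, $\omega$ vanishes on $E'\times E'$. Consequently $y_1\omega(z,v)+z_1\omega(v,y)+v_1\omega(y,z)=0$, and \eqref{eq:defect} reduces to
\begin{equation}\label{eq:defect2}
C(y)z-C(z)y=3q_1\omega(y,z)e_1 .
\end{equation}

\smallskip
\noindent{\it Step 3: the roots of $\alpha$.} Let $x=y-su$. By \eqref{eq:model} and \eqref{eq:unit}, $C(x)K=\alpha e_1$. We take the inner product with $u$ and use \eqref{eq:defect2}, \eqref{eq:unit} and Euler's identity $\langle x,K\rangle=jP(x)$:
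\begin{align*}
u_1\alpha=\langle C(x)u,K\rangle&=-\langle x,GK\rangle+3q_1\omega(y,u)K_1\\
&=-jP(x)+\{\beta x_1+3q_1\omega(y,u)\}K_1 .
\end{align*}
Put $L=y_1-su_1+3q_1\omega(y,u)/\beta$. Since $\beta K_1=\partial_s\alpha$, we have obtained
\begin{equation}\label{eq:key}
\partial_s(L\alpha)=jP(y-su)\le0 .
\end{equation}
Fix $y\in E$ with $k(y)P(y)\neq0$, and let $\tilde C=G^{-1/2}C(y)G^{-1/2}$. From \eqref{eq:model},
\begin{equation}\label{eq:resolvent}
\frac{\partial_s\alpha}{\alpha}=\nu\,\langle(s+\tilde C)^{-1}e_1,e_1\rangle .
\end{equation}
As $\tilde C$ is symmetric, all roots of $\alpha(\cdot,y)$ are real. By \eqref{eq:key}, the polynomial $L\alpha$ is non-constant and monotone in $s$, so it cannot have two distinct real roots. Hence $\alpha(\cdot,y)$ has a single root $s_1(y)$, of multiplicity $\nu$. Now \eqref{eq:resolvent} shows that $\tilde Ce_1=-s_1e_1$. Thus $C(y)e_1=-s_1(y)Ge_1$, and $K$ is parallel to $e_1$.

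Such vectors $y$ are dense in $E$, so $P$ is a multiple of $y_1^j$ and $K$ is a multiple of $(y_1-su_1)^{j-1}e_1$. Since $K$ has degree $\nu-1\ge1$ in $s$, we get $u_1\ne0$, $j=\nu$ and $s_1(y)=y_1/u_1$. Therefore, for all $y\in E$,
$$
\alpha=c\,(s-y_1/u_1)^\nu,\qquad C(y)e_1=-(y_1/u_1)Ge_1,
$$
with a constant $c\ne0$. For $z\in E'$, equation \eqref{eq:defect2} shows that $C(e_1)z$ is parallel to $e_1$. It is also orthogonal to $e_1$, by the symmetry of $C(e_1)$, so it vanishes. Hence
$$
\det(sG+C(e_1))=(1-\beta)(s-1/u_1)s^{\dim E-1}.
$$

\smallskip
\noindent{\it Step 4: the roots of $a$.} As $r\to0^+$, the functions
$$
r^{-\nu}a(t_0+rs,re_1)\qquad\text{and}\qquad r^{-\dim E}\det B(t_0+rs,re_1)
$$
converge, locally uniformly in $s\in\C$, to non-zero multiples of $(s-1/u_1)^\nu$ and $(s-1/u_1)s^{\dim E-1}$. Fix a small $r$. By Rouch\'e's theorem, for all $y\in\r^{2n-2}$ close to $re_1$, the function $a(\cdot,y)$ has $\nu$ zeros in the disc $|s-r/u_1|<r/(2|u_1|)$, while $\det B(\cdot,y)$ has exactly one. By \eqref{eq:psi}, every zero of $a(\cdot,y)$ is a zero of $\det B(\cdot,y)$. So the $\nu$ zeros coincide.

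Since $\alpha(s,0)=cs^\nu$, the Weierstrass preparation theorem writes $a$ near $x_0$ as a unit times a monic polynomial of degree $\nu$ in $s$. This polynomial is the $\nu$-th power of a linear one for $y$ in an open set, hence for all $y$. As $\nu\ge2$, we get $\partial_ta=0$ at every zero of $a$ near $x_0$. This contradicts \eqref{eq:simple}, because $x_0\in\overline Z$.

\begin{proof}[End of the proof of Theorem~\ref{thm:bicons}]
We have shown that $w$ is constant on $\Sigma$, and the same argument applies to every $\Sigma_t$. So $\kappa=0$ and $ap=0$ on $I\times\Sigma$. Since $|p|^2=1-a^2$, the function $a$ is constant there. The integral of $\di W=3a\lambda'$ over $\Sigma$ vanishes, so $a=0$. Thus $\xi(f)=0$ on an open set and, by analyticity, on $M$.
\end{proof}

\section{The Hopf-tube and the reduced equations}

Let $\hat M$ be the Hopf-tube over $M$, that is, the pull-back of the fibration $\s^{2n+1}\to\cp^n$. It is an immersed hypersurface of $\s^{2n+1}$. For a suitable unit vertical field $V$, its shape operator is given on horizontal lifts and on $V$ by
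\begin{equation}\label{eq:tube}
\hat AX^H=(AX)^H+\eta(X)V,\qquad\hat AV=\xi^H .
\end{equation}
Thus $\trace\hat A=f$ and $|\hat A|^2=|A|^2+2$.

Assume that $M$ is biharmonic, that $\xi(f)=0$, and that $f$ is not constant. Where $\grad f\neq0$ we have $a=0$. Then $\langle\kappa,q\rangle=0$ by \eqref{eq:kappa}, and $\kappa=0$ by Lemma~\ref{lem:zero}\,(b). So the integral curves of $\hat e=e^H$ are geodesics of $\hat M$, and $\hat A\hat e=\lambda\hat e$. With $\hat S=\nabla\hat e$, the Codazzi and Gauss equations of the sphere give, on $\hat e^\perp$,
$$
\nabla_{\hat e}\hat A=(\lambda I-\hat A)\hat S,\qquad\nabla_{\hat e}\hat S=-\hat S^2-\lambda\hat A-I .
$$
By the first equation, the symmetric operators $\hat A$ and $\hat S$ commute. Diagonalize both at a point. By uniqueness for these differential equations, they stay diagonal in a parallel frame along the geodesic. Their eigenvalues $\lambda_i$ and $b_i$, $1\le i\le r$, satisfy
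\begin{equation}\label{eq:ode}
\lambda_i'=(\lambda-\lambda_i)b_i,\qquad b_i'=-b_i^2-\lambda\lambda_i-c,\qquad3\lambda=-\sum\lambda_i,
\end{equation}
with $r=2n-1$ and $c=1$. The fibres are geodesics, so the first equation of \eqref{eq:bih} becomes
\begin{equation}\label{eq:normal}
\lambda''+\lambda'\sum b_i=\Big(\lambda^2+\sum\lambda_i^2-\rho\Big)\lambda,
\end{equation}
with $\rho=2n+4$. Apart from the value of $\rho$, this is the system of \cite{FH,FHZ,FHY}. As in \cite{FHY}, differentiating $3\lambda'=\sum(\lambda_i-\lambda)b_i$ shows that \eqref{eq:normal} is equivalent to $\Phi=0$, where
\begin{align*}
\Phi={}&\frac13\sum b_i\sum(\lambda_i-\lambda)b_i-\sum(\lambda_i-\lambda)b_i^2\\
&-2\lambda\sum\lambda_i^2-3\lambda^3+\frac{3\rho+(r+3)c}{2}\lambda .
\end{align*}
We need only one property of this polynomial:
\begin{itemize}
\item[$(*)$] if all $b_i$ vanish, $k\ge1$ of the $\lambda_i$ equal $x$ and the others vanish, then the cubic part of $\Phi$ equals $k^2(k+6)x^3/9$.
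\end{itemize}

We first exclude poles, by the classical method of dominant balances. A Puiseux series is a formal complex Laurent series in a root of the independent variable $s$, and the symbols $O$, $o$ refer to its order.

\begin{lemma}\label{lem:puiseux}
If Puiseux series with $b_i=O(1/s)$ solve \eqref{eq:ode} and \eqref{eq:normal}, then $\lambda=O(1)$.
\end{lemma}

\begin{proof}
Suppose that $\lambda=ls^\alpha+o(s^\alpha)$ with $l\ne0$ and $\alpha<0$. Write $b_i=\sigma_i/s+o(1/s)$. The equation for $b_i$ gives
\begin{equation}\label{eq:balance}
s^2\lambda\lambda_i=\sigma_i(1-\sigma_i)+o(1).
\end{equation}
Summing over $i$, we get $\alpha\ge-1$.

If some $\lambda_i$ has order $\mu<-1$, its equation gives $\sigma_i=-\mu>1$. Then \eqref{eq:balance} gives $\mu=-2-\alpha$, and shows that the leading coefficient of $\lambda_i$ is the same for all such $i$. These terms cannot cancel in $\sum\lambda_i=-3\lambda$. Hence $\lambda_i=l_i/s+o(1/s)$ for all $i$.

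Assume that $\alpha=-1$. Then $l\,l_i=\sigma_i(1-\sigma_i)$ and $l_i(\sigma_i-1)=l\sigma_i$. Let $\theta^2=-l^2$. For each $i$, either $\sigma_i=l_i=0$, or
$$
\sigma_i=1+\epsilon_i\theta,\qquad l_i=l(1+\epsilon_i/\theta),\qquad\epsilon_i=\pm1 .
$$
If the second alternative holds for $k$ indices, then $\sum l_i=-3l$ gives $\sum\epsilon_i=-(k+3)\theta$, so $|\theta|<1$. In both alternatives $l_i^2=-\sigma_i^2$. The leading term of \eqref{eq:normal} is $2-\sum\sigma_i=l^2+\sum l_i^2$, that is,
$$
2-l^2=\sum\sigma_i(1-\sigma_i)=-3l^2 .
$$
Thus $\theta^2=1$, a contradiction.

Assume now that $-1<\alpha<0$. By \eqref{eq:balance}, each $\sigma_i$ is $0$ or $1$. If $\sigma_i=0$, the equation for $\lambda_i$ forces $\lambda_i=o(s^\alpha)$. If $\sigma_i=1$, comparing the next terms in \eqref{eq:ode} gives
\begin{align*}
b_i&=\frac1s-\frac{l\,l_i}{\alpha+2}s^\alpha+o(s^\alpha),\\
\lambda_i&=\frac{l_i}s+\frac l{\alpha+1}\Big(1+\frac{l_i^2}{\alpha+2}\Big)s^\alpha+o(s^\alpha).
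\end{align*}
Let $k=\sum\sigma_i$ and $\Lambda=\sum l_i^2$. The relation $\sum\lambda_i=-3\lambda$ and equation \eqref{eq:normal} give, respectively,
$$
\Lambda=-(\alpha+2)(3\alpha+3+k),\qquad\Lambda=\alpha(\alpha-1+k).
$$
Hence $2(\alpha+1)^2+k(\alpha+1)+1=0$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:ode}
Let $c=1$ and $\rho\in\r$. For every real solution of \eqref{eq:ode} and \eqref{eq:normal} on an interval, $\lambda$ is constant.
\end{proposition}

\begin{proof}
Suppose that $\lambda$ is not constant, and let $\Gamma\subset\C^{2r}$ be the Zariski closure of the analytic arc $(\lambda_i,b_i)_i$. It is irreducible and invariant under the vector field \eqref{eq:ode}, and $\Phi=0$ on it.

\smallskip
\noindent{\it Step 1: $\Gamma$ is not a curve.} Otherwise $\lambda$ has a pole at some point of the smooth projective model of $\Gamma$. In a local parameter $z$ at that point, the derivation is $z^{1+\delta}g(z)\,d/dz$ with $g(0)\ne0$ and $\delta\in\mathbb Z$. The non-zero functions $g_i=b_i^2+\lambda_i^2+1$ satisfy $g_i'=-2b_ig_i$ (compare \cite{FHY}), so $b_i$ has order at least $\delta$. Since $3\lambda^2=\sum(b_i'+b_i^2+1)$ has a pole, $\delta<0$. Then $s=\int_0^zz^{-1-\delta}g^{-1}dz$ has order $-\delta>0$. Expanding in $s$, we contradict Lemma~\ref{lem:puiseux}.

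\smallskip
\noindent{\it Step 2: a surface of frames.} We interpret $\lambda$ as the curvature of a profile curve, as in the equivariant setting of \cite{MOR}. Let $(\gamma,T,\n)\in SO(3)$ solve
\begin{equation}\label{eq:frenet}
\gamma'=T,\qquad T'=\lambda\n-\gamma,\qquad\n'=-\lambda T .
\end{equation}
Choose unit vectors $v_i\in\r^3$ such that, at one value of $s$,
\begin{equation}\label{eq:linear}
y_i:=\langle v_i,\gamma\rangle>0,\qquad b_i=\langle v_i,T\rangle/y_i,\qquad\lambda_i=-\langle v_i,\n\rangle/y_i .
\end{equation}
These quotients solve the first two equations of \eqref{eq:ode}, so \eqref{eq:linear} holds for all nearby $s$. Number the indices so that $v_1=\dots=v_k$ and $v_j\neq v_1$ for $j>k$. If $k=r$, then $\Gamma$ lies in the plane where all the pairs $(\lambda_i,b_i)$ agree. By $(*)$ it is then a curve. Hence $k<r$.

By \eqref{eq:linear}, $\lambda$ and $\Phi$ are rational functions on $SO(3,\C)$, and \eqref{eq:frenet} is a rational vector field. Let $\mathcal V$ be the Zariski closure of our arc of frames. It is irreducible and invariant, and $\dim\mathcal V\ge\dim\Gamma\ge2$. Put
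$$
X=\langle v_1,T\rangle,\qquad Y=\langle v_1,\n\rangle,\qquad\text{so that}\quad X^2+Y^2=1-y_1^2 .
$$
If $X\to0$ and $\gamma$ tends to a point where $y_1=0$ and $y_j\ne0$ for $j>k$, then $Y^2\to1$ and the frame stays bounded. By $(*)$,
\begin{equation}\label{eq:tangent}
|y_1^3\Phi|\to k^2(k+6)/9\neq0 .
\end{equation}
So $\Phi\not\equiv0$ on $SO(3,\C)$, and $\mathcal V$ is a surface.

The map $\gamma$ from $\mathcal V$ to the complex quadric $Q=\{\langle\gamma,\gamma\rangle=1\}$ is dominant. Indeed, if its image were a curve, $T$ would be a unit tangent of that curve and $\mathcal V$ would have dimension one.

\smallskip
\noindent{\it Step 3: the solutions through a great circle.} Let $\mathcal W=\{y_1=0\}\subset Q$, an irreducible conic. On a smooth projective model of $\mathcal V$ there is an irreducible curve $\mathcal D$ that dominates $\mathcal W$. Near a general point of $\mathcal D$ take coordinates $(z,\tau)$, where $y_1=z^l$ and $\tau$ is the longitude about the axis $v_1$. Then
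$$
y_1'=X,\qquad\tau'=Y/(1-y_1^2).
$$
By \eqref{eq:tangent}, $X/Y$ does not vanish along $\mathcal D$. So $Y/X$ is holomorphic at a general point of $\mathcal D$, and so is $1/X$, because $X^{-2}=(1+Y^2/X^2)/(1-y_1^2)$. The orbits solve
$$
\frac{d\tau}{dz}=\frac{lz^{l-1}Y}{X(1-y_1^2)},
$$
and thus cross $\mathcal D$ transversally. Along such an orbit, $s=\int_0^z dy_1/X$ has positive order in $z$.

We obtain in this way Puiseux solutions of \eqref{eq:ode} and \eqref{eq:normal}, with $b_i=y_i'/y_i=O(1/s)$. By Lemma~\ref{lem:puiseux}, $\lambda$ is bounded, and by \eqref{eq:frenet} the frame is bounded. Hence $\lambda_j,b_j$ are bounded for $j>k$, and then $\lambda_1$ is bounded too. It follows that $Y(0)=0$ and $T(0)=\pm v_1$. As $y_1''$ is bounded, $b_1=1/s+b$ with $b$ bounded.

The equations for $\lambda_1$ and $b$ are
\begin{align*}
s\lambda_1'&=-\frac13\Big((k+3)\lambda_1+\sum_{j>k}\lambda_j\Big)(1+sb),\\
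sb'&=-2b-s(b^2+\lambda\lambda_1+c),
\end{align*}
and those for $j>k$ are regular. We now allow $c$ and $\rho$ to vary. Comparing coefficients shows that, for given $\lambda_j(0),b_j(0)$, $j>k$, this system has exactly one bounded Puiseux solution. It is a power series in $s$, and
\begin{equation}\label{eq:start}
\lambda(0)=-\frac1{k+3}\sum_{j>k}\lambda_j(0).
\end{equation}
It converges, by the Briot--Bouquet theorem: formal power series solutions of $sx'=F(s,x)$, with $F$ holomorphic, are convergent (see \cite[Chapter~4]{IKSY}). Its coefficients are real weighted homogeneous polynomials in $\lambda_j(0),b_j(0)$, of weight $1$, and $c$, of weight $2$. Giving $\rho$ weight $2$, we see that \eqref{eq:normal} holds for this solution if and only if a certain sequence of weighted homogeneous polynomials in $\lambda_j(0),b_j(0),c,\rho$ vanishes.

For $c=1$ and our value of $\rho$, these polynomials vanish on the data \eqref{eq:linear} at infinitely many points of $\mathcal W$, with a fixed choice $T=\pm v_1$ and with $\n=\gamma\times T$. They therefore vanish at all points of $\mathcal W$ where the data are defined.

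\smallskip
\noindent{\it Step 4: passing to a corner.} The great circles $y_1=0$ and $y_{k+1}=0$ meet at a real point $\gamma_0$. Parametrize $\mathcal W$ by $\gamma=\cos\tau\,\gamma_0+\sin\tau\,\gamma_0\times T$. Let $k_0\ge1$ be the number of indices $j>k$ with $y_j(\gamma_0)=0$. For these indices,
$$
\lambda_j(0)=-\cot\tau,\qquad b_j(0)=c_j/\sin\tau,\qquad c_j\in\r,
$$
while the other data stay bounded as $\tau\to0$. Multiply the data by $\tau$, multiply $c$ and $\rho$ by $\tau^2$, and let $\tau\to0$. We get a real solution of \eqref{eq:ode} and \eqref{eq:normal} with $c=\rho=0$. Its data are $(\lambda_j(0),b_j(0))=(-1,c_j)$ for $k_0$ indices, and the remaining pairs with $j>k$ vanish identically. By \eqref{eq:start}, $\lambda(0)>0$.

Let $x(s)$ be the plane curve of curvature $\lambda$ with $x(0)=(0,1)$, $T(0)=(1,0)$ and $\n(0)=(0,1)$. Consider the linear forms $y_i=x_1$ for $i\le k$, and $y_j=x_2+c_jx_1$ for the $k_0$ indices above. Let $\Pi$ be their product. By uniqueness, as before, $b_i=y_i'/y_i$ and $\lambda_i=-\partial_\n y_i/y_i$ for these indices. Thus
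$$
3\lambda=\partial_\n\log\Pi .
$$
Continue the curve by this equation on the maximal interval $(0,s_*)$ on which all $y_i>0$. Equation \eqref{eq:normal} persists by analyticity, and reads
$$
(\Pi\lambda')'=\Pi\Big(\lambda^2+\sum\lambda_i^2\Big)\lambda .
$$
Since $\Pi\lambda'$ vanishes at $s=0$, the function $\lambda$ is positive and increasing. The identity $(x+\n/\lambda)'=(1/\lambda)'\n$ then shows that $x$ is bounded.

On the other hand, Euler's identity for $\Pi$ gives
$$
\big(\Pi^{1/3}\langle x,T\rangle\big)'=\Big(1+\frac{k+k_0}3\Big)\Pi^{1/3}.
$$
So $\Pi^{1/3}\langle x,T\rangle$ is positive and increasing. As $x$ is bounded, $\Pi$ and each $y_i$ have positive lower bounds away from $s=0$. Therefore $s_*=\infty$, and the last identity gives $\Pi^{1/3}\langle x,T\rangle\to\infty$. This contradicts the boundedness of $x$.
\end{proof}

Since $\lambda'>0$ along the integral curves of $\hat e$, we have proved the following local result.

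\begin{theorem}\label{thm:local}
A biharmonic real hypersurface of $\cp^n$ with $\xi(f)=0$ has constant mean curvature.
\end{theorem}

Recall that $M$ is a {\it Hopf hypersurface} if $\xi$ is everywhere a principal vector. The next statement extends to all $n$ a result that follows, for $n=2$, from the classification in \cite{S}.

\begin{corollary}
Every biharmonic Hopf hypersurface of $\cp^n$, compact or not, has constant mean curvature.
\end{corollary}

\begin{proof}
The principal curvature $\mu$ of $\xi$ is constant \cite{Ma}. Where $\grad f\ne0$ we have $(\lambda-\mu)a=0$, and $\lambda\ne\mu$ on a dense subset. Hence $\xi(f)=0$.
\end{proof}

\section{Compact biharmonic hypersurfaces of $\cp^n$}

We can now put the two parts together.

\begin{theorem}\label{thm:main}
Every compact biharmonic real hypersurface of $\cp^n$, $n\ge2$, has constant mean curvature. Consequently, a compact real hypersurface is proper-biharmonic if and only if its mean curvature is a non-zero constant and
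$$
|A|^2=2(n+1).
$$
\end{theorem}

\begin{proof}
A biharmonic hypersurface is analytic. If $f$ is not constant, it has a non-empty regular level set, which is compact. Theorem~\ref{thm:bicons} gives $\xi(f)=0$, and Theorem~\ref{thm:local} gives a contradiction. The second assertion follows from \eqref{eq:bih}.
\end{proof}

By the Gauss equation, a compact proper-biharmonic hypersurface also has constant scalar curvature. Next we remove, in the compact case, the hypothesis on the mean curvature from \cite[Proposition~3.5]{FLMO}. As in that paper, an immersion is $(-4)$-{\it biharmonic} if $\tau_2+4\tau=0$.

\begin{corollary}
A compact real hypersurface of $\cp^n$ is biharmonic if and only if its Hopf-tube is $(-4)$-biharmonic. A compact analytic real hypersurface is biconservative if and only if its Hopf-tube is.
\end{corollary}

\begin{proof}
By \eqref{eq:tube}, $\hat M$ is biconservative if and only if $M$ is biconservative and $\xi(f)=0$. The normal part of $\tau_2+4\tau=0$ on $\hat M$ is $\Delta f+(|\hat A|^2-2n-4)f=0$, which is the first equation of \eqref{eq:bih}. The claims follow from Theorem~\ref{thm:bicons}.
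\end{proof}

Finally, Theorem~\ref{thm:main} and a standard use of the formula of Nomizu and Smyth \cite{NS} give the optimal form, for compact hypersurfaces, of the estimate in \cite[Proposition~2.4]{FLMO}. Let $H$ be the mean curvature vector field and put
$$
\mu_0=\Big(\frac{n+2+\sqrt{n^2+2n+5}}{2n-1}\Big)^{1/2}.
$$

\begin{corollary}
A compact biharmonic real hypersurface of $\cp^n$ satisfies
$$
|H|\le\mu_0-\frac1{(2n-1)\mu_0}.
$$
Equality holds exactly for the geodesic sphere of radius $\operatorname{arccot}\mu_0$.
\end{corollary}

\begin{proof}
We may assume that $f$ is a positive constant, so that $|\hat A|^2=2n+4$. Define $\mu>1$ by $\mu-1/\mu=4/f$. The formula of \cite{NS} becomes
$$
\trace\nabla^2\hat A=f(\hat A^2-I)-4\hat A=f(\hat A-\mu I)(\hat A+\mu^{-1}I).
$$
The largest eigenvalue of $\hat A$ is positive. Evaluating at a point where it is maximal, we find that $R=\mu I-\hat A\ge0$ everywhere. Also $R\neq0$, since $\langle\hat AV,V\rangle=0$. The trace of the formula gives $\trace R^2=(\mu+1/\mu)\trace R$. As $\trace R^2\le(\trace R)^2$, we obtain
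$$
2n\mu-f=\trace R\ge\mu+1/\mu .
$$
With $f=4\mu/(\mu^2-1)$, this reads $(2n-1)\mu^4-(2n+4)\mu^2+1\ge0$, so $\mu\ge\mu_0$. Hence
$$
f\le\frac{4\mu_0}{\mu_0^2-1}=(2n-1)\mu_0-\frac1{\mu_0}.
$$

If equality holds, $R$ has rank one and its image is spanned by $RV=\mu V-\xi^H$. Then $A=\mu I$ on $\xi^\perp$ and $A\xi=(\mu-1/\mu)\xi$. The parallel map at distance $\operatorname{arccot}\mu$ is therefore constant. So $M$ covers a geodesic sphere, which is simply connected. Conversely, that sphere has these principal curvatures and satisfies \eqref{eq:bih}.
\end{proof}

\begin{remark}
Compactness is used in Theorem~\ref{thm:main} only through one level set. Thus, if a biharmonic real hypersurface of $\cp^n$ has non-constant mean curvature, no regular level set of $f$ has a compact component, and $\xi(f)\not\equiv0$. We do not know whether such local examples exist. Nor do we know whether the hypersurfaces of Clifford type in \cite{FLMO} are the only compact proper-biharmonic ones. Theorem~\ref{thm:main} reduces this last question to one about hypersurfaces with constant mean and scalar curvature.
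\end{remark}

\end{document}
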